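\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\allowdisplaybreaks
\newcommand{\bk}{{\bm k}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\br}{{\bm r}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bb}{{\bm b}}
\newcommand{\bl}{{\bm \ell}}
\newcommand{\bka}{{\bm \kappa}}
\newcommand{\bro}{{\bm \rho}}
\newcommand{\bD}{{\bm \Delta}}
\newcommand{\zb}{\bar z}
\newcommand{\xib}{\bar\xi}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\bf\Large Forward Higgs production at next-to-leading order\\
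with an arbitrary number of reggeized gluon exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete next-to-leading order impact factor for forward Higgs production in the infinite top mass limit, without the restriction to a single reggeized gluon exchange. The result holds at finite $N_c$ and for any ratio of the Higgs transverse momentum to its mass. We evaluate the one-loop gluon--Higgs transition in a background of Wilson lines in closed form, where it reduces to two dilogarithms. Together with the real corrections it gives a finite cross section, in which the target enters through the Weizs\"acker--Williams gluon distribution, the adjoint dipole and one three-point correlator. The rapidity divergence is removed by JIMWLK evolution. The known corrections for a dilute target and the known Sudakov logarithms for a dense target follow as two limits of the same formula.
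\end{abstract}

\section{Introduction}

Higgs production through gluon fusion is one of the simplest probes of the gluon content of a hadron. At central rapidities it is well described by collinear factorization. In the forward region one of the gluons carries a very small momentum fraction and a sizable transverse momentum. The appropriate description is then high energy factorization \cite{CCH} in its hybrid form \cite{DHJ}. For a dilute target the amplitude contains one reggeized gluon and the energy dependence follows from the BFKL equation \cite{BFKL}. For a dense target any number of exchanges contributes. These sum into Wilson lines, which obey the Balitsky--JIMWLK equation \cite{Balitsky,JIMWLK}.

In this paper we obtain the next-to-leading order (NLO) cross section in the second, more general situation. The Higgs transverse momentum $\bp$, its mass $M_H$ and the saturation scale of the target are treated as independent, and we expand in none of their ratios. Our interest is mainly formal, although the result applies equally to a lighter scalar with the same coupling, for which the three scales can be comparable.

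For a single reggeized gluon, the NLO impact factor in the infinite top mass limit was found by Hentschinski, Kutak and van Hameren \cite{HKH}, who used the virtual corrections of Nefedov \cite{Nefedov}. It was calculated independently in \cite{CFIMP}, and the two approaches were compared in \cite{FNP}. Since then the real corrections have been extended to a finite top mass \cite{CDFGP} and the gluon--reggeon--Higgs vertex has been extracted at two loops \cite{DF}. All of these results refer to a dilute target.

For a dense target the leading order is given by the Weizs\"acker--Williams (WW) gluon distribution, see \cite{SZ}. The work closest to ours is that of Mueller, Xiao and Yuan \cite{MXY1,MXY2}. They wrote down the gluon emission amplitude and the integrand of the virtual correction with Wilson lines, and evaluated them at leading power in $|\bp|/M_H$ in order to isolate the Sudakov logarithms. They also pointed out that further correlators must appear for $|\bp|\sim M_H$. Later work addressed threshold logarithms \cite{XY} and the evolution of transverse momentum dependent distributions \cite{BT}; see \cite{CS} for a recent account. In contrast to forward hadron production \cite{CXY}, the complete NLO cross section has to our knowledge not been given.

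We rederive the amplitudes of \cite{MXY1}, since we need them in $d$ dimensions and in one common scheme. The new results are the closed form of the one-loop amplitude, Eqs.~\eqref{eq:M1} and \eqref{eq:L}, and the finite NLO coefficients of both partonic channels, Eqs.~\eqref{eq:Cg} and \eqref{eq:Cq}. They remove the single-exchange assumption of \cite{HKH,CFIMP} and the leading-power assumption of \cite{MXY1,MXY2} at the same time.

Sec.~\ref{sec:frame} introduces the framework. Sec.~\ref{sec:impact} contains the calculation and its result, and Sec.~\ref{sec:concl} our conclusions. Appendix~\ref{app:jimwlk} identifies the rapidity divergence with JIMWLK evolution, and Appendix~\ref{app:dilute} compares the dilute limit with the literature.

\section{High energy factorization with Wilson lines}
\label{sec:frame}

We use $x^\pm=(x^0\pm x^3)/\sqrt2$ and work in $d=4+2\eps$ dimensions, of which $n=2+2\eps$ are transverse. Transverse vectors are Euclidean and bold, $\partial_j=\partial/\partial x^j$, and $\zb=1-z$ for any momentum fraction. The bare coupling $g$ is related to the $\overline{\rm MS}$ coupling $\alpha_s=\alpha_s(\mu)$ by
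\begin{align}
\label{eq:alpha}
\alpha_0=\frac{g^2}{4\pi}=\alpha_s\,\mu^{-2\eps}(4\pi e^{-\gamma_E})^{\eps}\Big[1+\frac{\alpha_s\beta_0}{4\pi\eps}\Big],\qquad \beta_0=\frac{11N_c-2n_f}{3}.
\end{align}
The incoming parton has large momentum $P^+$ and no transverse momentum. We choose the gauge $A^+=0$ and keep gluons with $k^+>\Lambda^+$ as quantum fields. The remaining modes form a background field $\mathsf A^-(x^+,\bx)$, confined to a thin layer around $x^+=0$ \cite{Balitsky}. With $D_\mu=\partial_\mu-igA_\mu$ and $(T^a)_{bc}=-if^{abc}$ we define the adjoint matrices
\begin{align}
U_\bx=\mathrm P\exp\Big[ig\int dx^+\,\mathsf A^{-,a}(x^+,\bx)\,T^a\Big],\qquad
W_j(\bx)=W_j^a(\bx)T^a=-iU_\bx^\dagger\partial_jU_\bx .
\end{align}
Writing $U=\exp(i\varphi^aT^a)$, the term linear in $\varphi$ describes one reggeized gluon. We keep all orders in $\varphi$. The calculation is done for $\bp\neq0$ and a fixed smooth configuration with $U=1$ outside a bounded region. The average $\langle\dots\rangle$ over the target is taken at the end.

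\subsection{Factorization of partonic amplitudes}

For an infinite top mass the interaction Lagrangian is $g_HH\cO$, where \cite{Dawson}
\begin{align}
\label{eq:O}
\cO=-\tfrac14F^a_{\mu\nu}F^{a\,\mu\nu}=F^{+j}F^{-j}+\tfrac12(F^{+-})^2-\tfrac14F^{jl}F^{jl},\qquad
g_H=-\frac{\alpha_s}{3\pi v}\Big(1+\frac{\alpha_s}{4\pi}c_H\Big),
\end{align}
and $c_H=5N_c-3C_F=11$. To first order in $g_H$, the amplitude is a QCD matrix element of $\cO$.

The operator may act inside the target, and we first isolate this contribution. Write $A^-=\mathsf A^-+a^-$. Since $\partial^+\mathsf A^-=0$, the background appears neither in $F^{+j}=\partial^+A^j$, $F^{+-}$ and $F^{jl}$, nor in the constraint which determines $a^-$. In the light-front Hamiltonian it couples only to the color charge density. The equation of motion therefore expresses $\partial^-A^j-ig[\mathsf A^-,A^j]$ through the same function of the canonical fields as in the vacuum. The only explicit dependence left is the term $\partial_j\mathsf A^-$ of $F^{-j}$, so that
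\begin{align}
\cO=\cO_{\rm vac}+\partial^+A^{j,a}\,\partial_j\mathsf A^{-,a}.
\end{align}
As the thickness of the layer tends to zero, evolution across it becomes an operator $\hat S$ which rotates each parton by its Wilson line \cite{BKS}. The integral of $\cO_{\rm vac}$ over the layer vanishes in this limit, while the second term integrates to $W_j^a\partial^+A^{j,a}/g$. Hence
\begin{align}
\label{eq:master}
S_{fi}=ig_H\int dx^-d^n\bx\;e^{ip^+x^--i\bp\cdot\bx}\,\Big\langle f\Big|\,&\frac1g\,\hat S\,W^a_j\,\partial^+A^{j,a}\big|_{x^+=0}
+\hat S\int_{-\infty}^0\!dx^+e^{ip^-x^+}\cO_{\rm vac}\notag\\
&+\int_0^\infty\!dx^+e^{ip^-x^+}\cO_{\rm vac}\,\hat S\,\Big|i\Big\rangle ,
\end{align}
where states and fields evolve as in the vacuum. The three terms describe Higgs production inside, before and after the target. As usual, the thin-layer limit is taken at fixed $\eps$.\footnote{Loop momenta large enough to resolve the layer probe $U$ over vanishing transverse distances. The opposite order of limits could thus only add a multiple of $W_j$ to the one-loop amplitude. Such a term would survive in the dilute limit, and Appendix~\ref{app:dilute} shows that none is needed.}

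We write $S_{fi}=2P^+\,2\pi\delta(P^+-\sum p_f^+)\,\cM$ and $z=p^+/P^+$. The cross sections without and with a final state parton of transverse momentum $\bl$ are
\begin{align}
\label{eq:ps}
\frac{d\hat\sigma}{dz\,d^n\bp}=\frac{\delta(1-z)}{(2\pi)^n}\overline{|\cM|^2},\qquad
\frac{d\hat\sigma}{dz\,d^n\bp}=\frac1{4\pi z\zb}\int\frac{d^n\bl}{(2\pi)^{2n}}\overline{|\cM|^2}.
\end{align}

Two vacuum quantities are needed. The first is the standard two-gluon component of a gluon with polarization $i$ and color $a$,
\begin{gather}
\frac12\int\frac{dz\,d^n\bka}{4\pi z\zb\,(2\pi)^n}\,\Psi\,\big|g^b_j(z,\bka)\,g^c_l(\zb,-\bka)\big\rangle,\qquad
\Psi=-2g\,(T^c)_{ba}\,z\zb\,\frac{V^{ijl}(z,\bka)}{\bka^2},\notag\\
\label{eq:psi}
V^{ijl}(z,\bka)=\frac{\kappa^l\delta^{ij}}{\zb}+\frac{\kappa^j\delta^{il}}{z}-\kappa^i\delta^{jl}.
\end{gather}
For a symmetric tensor $X$, the vertex satisfies
\begin{gather}
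V^{ijl}X^{jl}=\frac{\kappa^lX^{li}}{z\zb}-\kappa^iX^{jj},\qquad
\zb\,V^{ijl}X^{il}=z\,\kappa^lX^{lj}+\frac{\zb}{z}\kappa^jX^{ii},\notag\\
\label{eq:contr}
\zb^2\,V^{ijl}V^{ij'l}=(1+\zb^2)\,\bka^2\delta^{jj'}+n\,\frac{\zb^2}{z^2}\,\kappa^j\kappa^{j'} .
\end{gather}
The second is the matrix element $(k_1\!\cdot\!k_2)(\varepsilon_1\!\cdot\!\varepsilon_2)-(k_1\!\cdot\!\varepsilon_2)(k_2\!\cdot\!\varepsilon_1)$ of $\cO_{\rm vac}$ for two incoming on-shell gluons. With light-cone polarizations $j$ and $l$ it equals
\begin{align}
\label{eq:tau}
k_1^+k_2^+\,\tau^{jl}\Big(\frac{\bk_1}{k_1^+}-\frac{\bk_2}{k_2^+}\Big),\qquad \tau^{jl}(\bka)=\kappa^j\kappa^l-\tfrac12\delta^{jl}\bka^2 .
\end{align}
It is diagonal in color and changes sign if one gluon is outgoing. We finally define
\begin{align}
\label{eq:Phi}
\Phi^{jl}(\bka;m^2)=\frac{\tau^{jl}(\bka)}{\bka^2+m^2},\qquad
\hat\Phi^{jl}(\bro;m^2)=\int\frac{d^n\bka}{(2\pi)^n}e^{i\bka\cdot\bro}\,\Phi^{jl},\qquad
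iK^l(\bro)=\int\frac{d^n\bka}{(2\pi)^n}e^{i\bka\cdot\bro}\frac{\kappa^l}{\bka^2},
\end{align}
so that $K^l=\rho^l/(2\pi\bro^2)$ for $n=2$.

\subsection{Target correlators}

Let $\tilde W_j(\bk)$ and $\tilde U(\bk)$ be the Fourier transforms $\int d^n\bx\,e^{-i\bk\cdot\bx}$ of $W_j$ and $U-1$, and let
\begin{align}
\Omega(\bk_1,\bk_2)=\int d^n\bx\,d^n\by\;e^{-i\bk_1\cdot\bx-i\bk_2\cdot\by}\,\big(U_\bx^\dagger U_\by-1\big).
\end{align}
With the abbreviation $\avg{X}=\langle\Tr X\rangle/(16\pi^3\alpha_sN_c)$, the three correlators are
\begin{gather}
\cG_{ij}(\bk)=\avg{\tilde W_j^\dagger(\bk)\tilde W_i(\bk)},\qquad
\cD(\bk)=\bk^2\avg{\tilde U^\dagger(\bk)\tilde U(\bk)},\notag\\
\label{eq:corr}
\cY_j(\bk_1,\bk_2)=-\frac1{(2\pi)^n}\avg{\tilde W_j^\dagger(\bk_1+\bk_2)\,\Omega(\bk_1,\bk_2)} .
\end{gather}
The trace $\cG=\cG_{jj}$ is the WW distribution, normalized like the unintegrated gluon density of \cite{HKH}. The symmetric traceless part of $\cG_{ij}$ describes linearly polarized gluons, and $\cD$ is the adjoint dipole distribution. From $\partial_iU^\dagger=-iW_iU^\dagger$ we obtain the sum rule
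\begin{align}
\label{eq:sum}
\int d^n\bq\;q^i\,\cY_j(\bq,\bk-\bq)=\cG_{ij}(\bk).
\end{align}
At lowest order in $\varphi$ all three are given by one function. With $\bk=\bk_1+\bk_2$,
\begin{align}
\label{eq:dilute}
\cG_{ij}\to\frac{k^ik^j}{\bk^2}\cG(\bk),\qquad \cD\to\cG(\bk),\qquad
\cY_j\to\frac{k^j}{\bk^2}\,\cG(\bk)\big[\delta^{(n)}(\bk_2)-\delta^{(n)}(\bk_1)\big].
\end{align}

\section{The Higgs impact factor for a dense target}
\label{sec:impact}

Let $x_H$ be the fraction of the plus momentum of the projectile hadron carried by the Higgs boson. We write the hadronic cross section as
\begin{align}
\label{eq:xs}
\frac{d^3\sigma}{dx_H\,d^2\bp}=\frac{\sigma_0}{\pi}\sum_{a=g,q,\bar q}\int_{x_H}^1\frac{dz}{z}\,f_a\Big(\frac{x_H}{z},\mu_F^2\Big)\Big[C_a^{(0)}+\frac{\alpha_s}{2\pi}C_a^{(1)}\Big],\qquad
\sigma_0=\frac{\pi g_H^2}{8(N_c^2-1)},
\end{align}
where $\sigma_0$ is evaluated with $g_H=-\alpha_s(\mu)/(3\pi v)$ and the coefficients $C_a$ include the target correlators. At leading order only the first term of Eq.~\eqref{eq:master} contributes:
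\begin{align}
\label{eq:LO}
\cM^{(0)}=\frac{g_H}{2g}\tilde W^a_i(\bp),\qquad C_g^{(0)}=\delta(1-z)\,\cG(\bp),\qquad C_q^{(0)}=0 .
\end{align}
In intermediate steps we divide by the $n$-dimensional Born prefactor, so that Eq.~\eqref{eq:LO} holds for all $\eps$. The rapidity regulator is $\delta=\Lambda^+/p^+\to0$.

\subsection{Virtual corrections}

If no parton is emitted, the Higgs boson absorbs the entire plus momentum. The first term of Eq.~\eqref{eq:master} then gives $\sqrt Z\cM^{(0)}$, and $Z=1$ because its transverse integral has no scale. The second term vanishes, since the color singlet $\cO_{\rm vac}$ cannot turn an octet into the vacuum. In the third term the one-gluon component drops out for the same reason, and the $q\bar q$ component enters only at higher order in $g$.

What remains is a gluon pair with momentum fractions $\xi$ and $\xib$, which crosses the target at $\bx$ and $\by$ and then annihilates. For relative momentum $\bka$ the vertex \eqref{eq:tau} is $\tau^{jl}(\bka)/(\xi\xib)$. The $x^+$ integral gives $-2iP^+\xi\xib/(\bka^2+m^2)$, with $m^2=-\xi\xib M_H^2-i0$. The color factor is $(T^c)_{ba}U_\bx^{db}U_\by^{dc}=\Tr[T^aU^\dagger_\bx U_\by]$. With $\bro=\bx-\by$ we find
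\begin{align}
\label{eq:M1x}
\cM^{(1)}=-\frac{g_H}{2g}\,2i\alpha_0\int_\delta^{1-\delta}\!d\xi\int d^n\bx\,d^n\by\;e^{-i\bp\cdot(\xi\bx+\xib\by)}\,V^{ijl}\big(\xi,{\bm K}(\bro)\big)\,\hat\Phi^{jl}(\bro;m^2)\,\Tr[T^aU^\dagger_\bx U_\by].
\end{align}
We apply the first identity of Eq.~\eqref{eq:contr}. Its trace term contains $\tau^{jj}=-\eps\bka^2$ and equals a scaleless integral plus $\eps$ times a convergent one, so it can be dropped. In momentum space, with $\bk_2=\bp-\bk_1$ and $\bq=\xib\bk_1-\xi\bk_2$,
\begin{gather}
\cM^{(1)}=-\frac{g_H}{2g}\,2\alpha_0\int_\delta^{1-\delta}\frac{d\xi}{\xi\xib}\int\frac{d^n\bk_1}{(2\pi)^n}\,\Tr[T^a\Omega(\bk_1,\bk_2)]\;q^iJ,\notag\\
\label{eq:M1k}
q^iJ=\int\frac{d^n\bka}{(2\pi)^n}\frac{(\kappa-q)^l\,\tau^{li}(\bka)}{AB},\qquad A=(\bka-\bq)^2,\quad B=\bka^2+m^2 .
\end{gather}
Contracting with $q^i$, the numerator becomes
\begin{align}
(\kappa-q)^l\tau^{li}(\bka)\,q^i=\tfrac14\bq^2\,(B-\bq^2-m^2)+\tfrac14A\,(\bq^2+2\bka\cdot\bq).
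\end{align}
Discarding scaleless and odd terms, we get $4J=I_B-(\bq^2+m^2)I_{AB}$, where $I_B$ and $I_{AB}$ are the integrals of $1/B$ and $1/(AB)$. Up to $O(\eps)$,
\begin{align}
\alpha_0I_B&=\frac{\alpha_0\Gamma(-\eps)}{(4\pi)^{1+\eps}}(m^2)^\eps=-\frac{\alpha_s}{4\pi}\Big[\frac1\eps+\ln\frac{m^2}{\mu^2}\Big],\notag\\
\alpha_0I_{AB}&=\frac{\alpha_0\Gamma(1-\eps)}{(4\pi)^{1+\eps}}\int_0^1\!dt\;t^{\eps-1}\big[m^2+(1-t)\bq^2\big]^{\eps-1}
=\frac{\alpha_s}{4\pi(\bq^2+m^2)}\Big[\frac1\eps+\ln\frac{(\bq^2+m^2)^2}{m^2\mu^2}\Big].
\end{align}
These are evaluated for $m^2>0$ and continued. The terms $\ln m^2$ cancel, leaving
\begin{align}
\label{eq:J}
\alpha_0J=-\frac{\alpha_s}{8\pi}\Big[\frac1\eps+\ln\frac{Q(\xi)}{\mu^2}\Big],\qquad
Q(\xi)=\bq^2+m^2=\xib\,\bk_1^2+\xi\,\bk_2^2-\xi\xib M_T^2-i0,
\end{align}
where $M_T^2=M_H^2+\bp^2$.

The $\xi$ integral can now be done without knowledge of the target. We have $\bq/(\xi\xib)=\bk_1/\xi-\bk_2/\xib$. The trace $\Tr[T^a\Omega]$ is odd under $\bk_1\leftrightarrow\bk_2$, while $Q$ is invariant if also $\xi\leftrightarrow\xib$. The two terms therefore contribute equally, and
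\begin{align}
\label{eq:M1}
\cM^{(1)}=\frac{g_H}{2g}\frac{\alpha_s}{2\pi}\int\frac{d^n\bk_1}{(2\pi)^n}\,k_1^i\,\Tr[T^a\Omega(\bk_1,\bk_2)]\,\Big\{\ln\frac1\delta\,\Big(\frac1\eps+\ln\frac{\bk_1^2}{\mu^2}\Big)-\cL(\bk_1,\bk_2)\Big\}.
\end{align}
Factorizing $Q=\bk_1^2(1-\xi u_+)(1-\xi u_-)$, the finite part is
\begin{gather}
\cL(\bk_1,\bk_2)=-\int_0^1\frac{d\xi}{\xi}\ln\frac{Q(\xi)}{\bk_1^2}=\Li(u_+)+\Li(u_-),\notag\\
\label{eq:L}
u_\pm=\frac{M_T^2+\bk_1^2-\bk_2^2\pm\sqrt{(M_T^2+\bk_1^2-\bk_2^2)^2-4M_T^2\bk_1^2}}{2\bk_1^2},
\end{gather}
with the branch fixed by $M_T^2\to M_T^2+i0$. Since $\cL$ grows only logarithmically as $\bk_1\to0$, the part of $\Omega$ supported at $\bk_1=0$ does not contribute. The interference with $\cM^{(0)}$ gives
\begin{align}
\label{eq:Cv}
C^{\rm virt}_g=2N_c\,\delta(1-z)\,\re\int d^n\bq\;q^j\cY_j(\bq,\bp-\bq)\Big\{\cL(\bq,\bp-\bq)-\ln\frac1\delta\,\Big(\frac1\eps+\ln\frac{\bq^2}{\mu^2}\Big)\Big\}.
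\end{align}

\subsection{Real corrections}

In the gluon channel all three terms of Eq.~\eqref{eq:master} contribute. Let $\bx$ and $\by$ be the positions of the Higgs boson and the emitted gluon, $\bb=z\bx+\zb\by$ that of their parent, and now $m^2=\zb M_H^2$.

In the first term one gluon of the state \eqref{eq:psi} is converted inside the target, with amplitude $g_HW_j^b\Psi/(2g)$, and the other is rotated by $U_\by$. Here $W_j^b(T^c)_{ba}=-(W_j)_{ca}$. In the other two terms the vertex \eqref{eq:tau} is $-\tau^{il}(\bka)/\zb$. The $x^+$ integrals before and after the target give $\mp2iP^+z\zb/(\bka^2+m^2)$ and come with $U_\by$ and $U_\bb$ respectively. The sum is
\begin{align}
\cM_g&=g_H\,z\int d^n\bx\,d^n\by\;e^{-i\bp\cdot\bx-i\bl\cdot\by}\;U_\by\,R^{il}(\bx,\by),\notag\\
\label{eq:R}
R^{il}&=i\zb\,V^{ijl}\big(z,{\bm K}(\bro)\big)\,W_j(\bx)+\hat\Phi^{il}(\bro;m^2)\,\big(U_\by^\dagger U_\bb-1\big).
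\end{align}
The integral over $\bl$ identifies $\by$ in the amplitude and its conjugate, so the unitary prefactor $U_\by$ cancels. By Plancherel's theorem we may thus square the Fourier transform of $R^{il}$ alone. Calling $\br$ the momentum conjugate to $\by$, and $\bk=\bp+\br$, this is
\begin{align}
\label{eq:Rk}
\tilde R^{il}=-\zb\,\frac{V^{ijl}(z,\br)}{\br^2}\,\tilde W_j(\bk)+\int\frac{d^n\bq}{(2\pi)^n}\,\Phi^{il}(\bp-z\bq;m^2)\,\Omega(\bk-\bq,\bq).
\end{align}
Eq.~\eqref{eq:ps} then yields
\begin{align}
\label{eq:Cr}
\frac{\alpha_s}{2\pi}C_g^{\rm real}&=4\alpha_0N_c\frac z\zb\int\frac{d^n\br}{(2\pi)^n}\avg{\tilde R^{il\dagger}\tilde R^{il}}\notag\\
&=2\alpha_0\int\frac{d^n\br}{(2\pi)^n}\frac{P^{jj'}_{gg}}{\br^2}\,\cG_{jj'}(\bp+\br)+\frac{\alpha_s}{2\pi}\,2N_c\frac z\zb\,\cR(z),
\end{align}
subject to $\zb>z\delta$. The first term is the square of the first term of Eq.~\eqref{eq:Rk}. By Eq.~\eqref{eq:contr},
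\begin{align}
\label{eq:Pg}
P^{jj'}_{gg}=2N_c\Big[\Big(\frac z\zb+z\zb\Big)\delta^{jj'}+2(1+\eps)\frac\zb z\frac{r^jr^{j'}}{\br^2}\Big].
\end{align}
The function $\cR$ collects the rest. To square the second term of Eq.~\eqref{eq:R} it is simplest to restore $U_\by$, which turns its Fourier transform into $\tilde U(\bk)[\Phi(\bp-z\bk)-\Phi(\bp)]$. For the interference we use the second identity of Eq.~\eqref{eq:contr}. Since $\Phi$ is bounded, neither piece is more singular than $1/|\br|$. We may therefore set $n=2$, where $\Phi$ is traceless:
\begin{align}
\label{eq:calR}
\cR(z)=\int\frac{d^2\bk}{\pi}\bigg\{&\frac{\cD(\bk)}{\bk^2}\sum_{i,l}\big[\Phi^{il}(\bp;\zb M_H^2)-\Phi^{il}(\bp-z\bk;\zb M_H^2)\big]^2\notag\\
&+2z\,\frac{r^l}{\br^2}\,\re\int d^2\bq\;\Phi^{lj}(\bp-z\bq;\zb M_H^2)\,\cY_j(\bk-\bq,\bq)\bigg\},\qquad \br=\bk-\bp .
\end{align}
The bounds $|\Phi(\bka;m^2)-\Phi(\bka;0)|\le m^2/(\bka^2+m^2)$ and $|\partial\Phi/\partial\bka|=O(1/|\bka|)$ give $\cR(z)-\cR(1)=O(\sqrt{\zb})$. For $\delta\to0$ we can thus replace, in Eqs.~\eqref{eq:Cr} and \eqref{eq:Pg},
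\begin{align}
\label{eq:plusz}
\frac1{1-z}\;\to\;\frac1{(1-z)_+}+\delta(1-z)\ln\frac1\delta .
\end{align}

In the quark channel only conversion inside the target is possible at this order, and the Wilson line of the outgoing quark cancels by unitarity. The square of the $q\to gq$ wave function, averaged over the spin and color of the quark, is $g^2\zb\,(z^2\bka^2\delta^{jj'}+4\zb\kappa^j\kappa^{j'})\,\delta^{bb'}/(2N_c\bka^4)$. Therefore
\begin{align}
\label{eq:Pq}
\frac{\alpha_s}{2\pi}C_q^{\rm real}=2\alpha_0\int\frac{d^n\br}{(2\pi)^n}\frac{P^{jj'}_{gq}}{\br^2}\,\cG_{jj'}(\bp+\br),\qquad
P^{jj'}_{gq}=(1+\eps)\,C_F\Big[z\,\delta^{jj'}+4\frac\zb z\frac{r^jr^{j'}}{\br^2}\Big].
\end{align}
The factor $1+\eps$ arises because the Born term is averaged over $n$ gluon polarizations.

\subsection{Counter-terms}

At one loop $g_H$ is renormalized like $\alpha_s$ \cite{Dawson}. The Wilson lines contain the product $g\mathsf A^-$, which is not renormalized. The Born prefactor $g_H^2/g^2$ is thus renormalized like one power of $\alpha_0$. Including the matching constant of Eq.~\eqref{eq:O} and the $\overline{\rm MS}$ counter-term of the parton distributions, we have
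\begin{align}
\label{eq:ct}
C_a^{\rm ct}=\delta_{ag}\,\delta(1-z)\Big[\frac{\beta_0}{2\eps}+c_H\Big]\cG(\bp)-\Big(\frac1\eps+\ln\frac{\mu_F^2}{\mu^2}\Big)P_{ga}(z)\,\cG(\bp),
\end{align}
with
\begin{align}
P_{gg}=2N_c\Big[\frac z{(1-z)_+}+\frac\zb z+z\zb\Big]+\frac{\beta_0}2\delta(1-z),\qquad P_{gq}=C_F\frac{1+\zb^2}{z}.
\end{align}
To remove the dependence on $\Lambda^+$, we include all modes below a factorization scale $k_f^+$ in the target. The distribution $\cG$ then depends on $k_f^+$ through the JIMWLK equation, which we write as
\begin{align}
\label{eq:evol}
\frac{d\,\cG(\bp)}{d\ln k_f^+}=\frac{\alpha_sN_c}{\pi}\,\cK(\bp).
\end{align}
Expressing the Born term through the evolved distribution produces the counter-term $-2N_c\,\delta(1-z)\ln(k_f^+/\Lambda^+)\,\cK$. Appendix~\ref{app:jimwlk} shows that the coefficient of $\ln(1/\delta)$ in $C_g^{\rm virt}+C_g^{\rm real}$ is $2N_c\,\delta(1-z)\,\cK$. The counter-term therefore replaces $\ln(1/\delta)$ by
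\begin{align}
\eta_f=\ln(p^+/k_f^+).
\end{align}

\subsection{Subtraction of infrared singularities}

The poles of the real corrections come from $\br\to0$. We extract them by a subtraction in transverse momentum, as proposed in \cite{HKH}, but with a step function as the auxiliary term:
\begin{align}
\label{eq:plusr}
\int\frac{d^2\br}{\pi}\Big[\frac{h(\br)}{\br^2}\Big]_+G(\bp+\br)\equiv\int\frac{d^2\br}{\pi}\frac{h(\br)}{\br^2}\big[G(\bp+\br)-\theta(\bp^2-\br^2)\,G(\bp)\big].
\end{align}
In the auxiliary term, $r^jr^{j'}/\br^2$ averages to $\delta^{jj'}/n$. This turns $P_{ga}^{jj'}$ into $\bar P_{ga}\delta^{jj'}$, where
\begin{align}
\bar P_{gg}=P_{gg}+\delta(1-z)\Big[2N_c\ln\frac1\delta-\frac{\beta_0}2\Big],\qquad \bar P_{gq}=P_{gq}+\eps\,C_Fz .
\end{align}
The radial integral is elementary, and up to $O(\eps)$
\begin{align}
\label{eq:sub}
2\alpha_0\!\int\!\frac{d^n\br}{(2\pi)^n}\frac{P^{jj'}_{ga}}{\br^2}\cG_{jj'}(\bp+\br)=\frac{\alpha_s}{2\pi}\bigg\{\Big(\frac1\eps+\ln\frac{\bp^2}{\mu^2}\Big)\bar P_{ga}\,\cG(\bp)+\int\frac{d^2\br}{\pi}\Big[\frac{P^{jj'}_{ga}}{\br^2}\Big]_+\cG_{jj'}(\bp+\br)\bigg\}.
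\end{align}
The poles proportional to $P_{ga}$ and $\beta_0$ cancel against Eq.~\eqref{eq:ct}. By the sum rule \eqref{eq:sum}, the pole of Eq.~\eqref{eq:Cv} is $-2N_c\,\delta(1-z)\ln(1/\delta)\,\cG(\bp)/\eps$, which cancels the remaining one. Collecting the finite terms which multiply $\ln(1/\delta)$, we obtain the right-hand side of Eq.~\eqref{eq:evol} in four dimensions,
\begin{align}
\label{eq:K}
\cK(\bp)=\int\frac{d^2\br}{\pi}\Big[\frac1{\br^2}\Big]_+\cG(\bp+\br)+\cR(1)-\re\int d^2\bq\;q^j\cY_j(\bq,\bp-\bq)\ln\frac{\bq^2}{\bp^2}.
\end{align}
The first term is the BFKL kernel. The other two vanish in the dilute limit. The evolution of the WW distribution was derived in coordinate space in \cite{DMMX}.

\subsection{The NLO coefficients}

We add Eqs.~\eqref{eq:Cv}, \eqref{eq:Cr} and \eqref{eq:Pq} to the counter-terms and use Eq.~\eqref{eq:sub}. The NLO cross section is Eq.~\eqref{eq:xs}, with the Born term \eqref{eq:LO}, the gluon coefficient
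\begin{align}
\label{eq:Cg}
C_g^{(1)}={}&\delta(1-z)\bigg\{\Big[c_H+\frac{\beta_0}2\ln\frac{\mu^2}{\bp^2}\Big]\cG(\bp)+2N_c\,\eta_f\,\cK(\bp)\notag\\
&\hspace{2.2cm}+2N_c\,\re\int d^2\bq\;q^j\cY_j(\bq,\bp-\bq)\,\cL(\bq,\bp-\bq)\bigg\}\notag\\
&+P_{gg}(z)\ln\frac{\bp^2}{\mu_F^2}\;\cG(\bp)+\int\frac{d^2\br}{\pi}\Big[\frac{P^{jj'}_{gg}}{\br^2}\Big]_+\cG_{jj'}(\bp+\br)+2N_c\,\frac{z\,\cR(z)}{(1-z)_+},
\end{align}
and the quark and antiquark coefficient
\begin{align}
\label{eq:Cq}
C_q^{(1)}=\Big[P_{gq}(z)\ln\frac{\bp^2}{\mu_F^2}+C_Fz\Big]\cG(\bp)+\int\frac{d^2\br}{\pi}\Big[\frac{P^{jj'}_{gq}}{\br^2}\Big]_+\cG_{jj'}(\bp+\br).
\end{align}
The functions $\cL$, $\cR$ and $\cK$ are given in Eqs.~\eqref{eq:L}, \eqref{eq:calR} and \eqref{eq:K}. The kernels $P_{ga}^{jj'}$ are those of Eqs.~\eqref{eq:Pg} and \eqref{eq:Pq} at $\eps=0$, with $1/\zb$ read as $1/(1-z)_+$. All correlators are taken at the scale $k_f^+$. The dependence on $\mu_F$ and $k_f^+$ cancels at this order by DGLAP and JIMWLK evolution. The dependence on $\mu$ cancels because $\sigma_0\cG\propto\alpha_s(\mu)$.

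No model of the target has been used. In the McLerran--Venugopalan model \cite{MV} the correlator $\cY_j$ requires no input beyond the dipole, as follows from the usual Gaussian averaging (see for instance \cite{DMXY}). Write $\langle\Tr\,U_\bx^\dagger U_\by\rangle=(N_c^2-1)e^{-\Gamma_{xy}}$, and let $t\in[0,1]$ be the depth in the target at which the derivative in $W_j(\bx')$ acts. Before this point three lines propagate in the color state $f^{abc}$, with exponent $\Gamma_3=(\Gamma_{x'x}+\Gamma_{x'y}+\Gamma_{xy})/2$. After it two lines propagate as a singlet. The contraction at $t$ is the same as for a dilute target. Integrating $e^{-t\Gamma_3-(1-t)\Gamma_{xy}}$ over $t$ gives
\begin{align}
i\big\langle\Tr[W_j(\bx')U^\dagger_\bx U_\by]\big\rangle=(N_c^2-1)\,\frac{\partial(\Gamma_{x'y}-\Gamma_{x'x})}{\partial x'^j}\;\frac{e^{-\Gamma_{xy}}-e^{-\Gamma_3}}{\Gamma_3-\Gamma_{xy}} .
\end{align}
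In this model the whole NLO cross section is thus fixed by the single function $\Gamma$.

\subsection{Large mass limit and scale setting}

To see how $k_f^+$ should be chosen, let $M_H\to\infty$ at fixed $\bp$ and fixed target. Set $L=\ln(M_H^2/\bp^2)$ and $\lambda_q=\ln(\bq^2/\bp^2)$. In Eq.~\eqref{eq:L} we have $u_-\to1$ and $u_+\simeq M_H^2/\bk_1^2$, so that
\begin{align}
\cL(\bq,\bp-\bq)\to\frac{\pi^2}2-\frac12(L-\lambda_q)^2+i\pi(L-\lambda_q).
\end{align}
The function $\cR(z)$ tends to zero for each $z<1$, and the last term of Eq.~\eqref{eq:Cg} concentrates at $z=1$. Its weight follows from
\begin{align}
\int_\delta^\infty\frac{d\zb}{\zb}\frac{\bq^2}{\bq^2+\zb M_H^2}=\ln\frac1\delta-L+\lambda_q+O(\delta)
\end{align}
and, for two denominators, from partial fractions. One finds $z\cR(z)/(1-z)_+\to\delta(1-z)[\cR_*-L\,\cR(1)]$, where
\begin{align}
\cR_*=\int\frac{d^2\bk}{\pi}\bigg\{&\frac{\cD(\bk)}{\bk^2}\Big[\frac{\lambda_r}2-1+\frac{\bp^2\lambda_r\cos2\phi}{\br^2-\bp^2}\Big]\notag\\
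&+\frac{2r^l}{\br^2}\,\re\int d^2\bq\;\lambda_{p-q}\,\Phi^{lj}(\bp-\bq;0)\,\cY_j(\bk-\bq,\bq)\bigg\}
\end{align}
and $\phi$ is the angle between $\bp$ and $\br$. By Eqs.~\eqref{eq:sum} and \eqref{eq:K}, the three terms of Eq.~\eqref{eq:Cg} which contain $\cK$, $\cL$ and $\cR$ then combine into
\begin{align}
\label{eq:large}
\delta(1-z)\Big\{\mathcal S+N_c\pi^2\,\cG(\bp)+2N_c(\eta_f-L)\,\cK(\bp)+2N_c\,\mathcal X\Big\},
\end{align}
with
\begin{align}
\mathcal S&=2N_c\int\frac{d^2\br}{\pi}\Big[\frac{L-\lambda_r}{\br^2}\Big]_+\cG(\bp+\br)-N_cL^2\,\cG(\bp),\notag\\
\mathcal X&=\int\frac{d^2\br}{\pi}\Big[\frac{\lambda_r}{\br^2}\Big]_+\cG(\bp+\br)+\cR_*-\frac12\re\int d^2\bq\;q^j\cY_j(\bq,\bp-\bq)\,\lambda_q(\lambda_q+2\pi i).
\end{align}
In terms of the separation $\bm u$ conjugate to $\bp$, the term $\mathcal S$ multiplies the WW distribution by $-N_c\ln^2(M_H^2{\bm u}^2e^{2\gamma_E}/4)$. This Sudakov logarithm and the constant $N_c\pi^2$ agree with Eq.~(10) of \cite{MXY1}. The remainder $\mathcal X$ is independent of $M_H$ and is specific to our rapidity scheme.

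The nonlinear terms carry a large logarithm only through $\eta_f-L$. It is removed by
\begin{align}
k_f^+=p^+\,\bp^2/M_T^2 ,
\end{align}
which also keeps $\eta_f$ of order one for $|\bp|\gtrsim M_H$. A gluon with momenta $k_f^+$ and $\bp$ has the same minus momentum as the Higgs boson. This is the counterpart of the kinematic constraint known from back-to-back dijet production \cite{dijet}.

\section{Conclusion}
\label{sec:concl}

We have obtained the NLO cross section for forward Higgs production with any number of eikonal exchanges with the target, at finite $N_c$ and for arbitrary $|\bp|/M_H$. The single unintegrated gluon density of the dilute formula is replaced by three correlators. All loop and longitudinal integrals of the virtual correction have been carried out, and Eqs.~\eqref{eq:Cg} and \eqref{eq:Cq} contain no regulator or slicing parameter. The same formula reproduces the real and virtual corrections known from BFKL factorization and the Sudakov logarithm known from the saturation formalism.

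The calculation uses the infinite top mass limit, so the relevant transverse momenta must lie below the top mass. It does not include the finite top mass terms of \cite{CDFGP} or the two-loop terms of \cite{DF}, and we have made no numerical estimate. A prediction with next-to-leading logarithmic accuracy further requires the correlators to be evolved at that accuracy in the same rapidity scheme.

\appendix

\section{The rapidity divergence and JIMWLK evolution}
\label{app:jimwlk}

We use the Langevin form of the JIMWLK equation \cite{Langevin}, continued to $n$ dimensions. In a step $dY=d\ln k_f^+$ one has $U_\bx\to e^{-i\alpha_L}U_\bx e^{i\alpha_R}$, where
\begin{align}
\alpha_R^a=2\sqrt{\alpha_0dY}\int_\by K^l\,\nu^{l,a}(\by),\qquad
\alpha_L^a=2\sqrt{\alpha_0dY}\int_\by K^l\,U_\by^{ab}\nu^{l,b}(\by).
\end{align}
Here $K^l=K^l(\bx-\by)$ and $\nu$ is Gaussian white noise of unit variance. Let $X=U_\bx^\dagger U_\by$. Moving the left factor through $U_\bx$ and replacing terms quadratic in $\nu$ by their average, the step becomes $U_\bx\to U_\bx e^{i\vartheta+i\sigma}$, with
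\begin{align}
\vartheta^a=2\sqrt{\alpha_0dY}\int_\by K^l(1-X)^{ab}\nu^{l,b},\qquad
\sigma^a=-2i\alpha_0dY\int_\by{\bm K}^2\,\Tr[T^aX].
\end{align}
To order $dY$ the field $W_i$ changes by $D_i\vartheta+D_i\sigma-\frac i2[\vartheta,D_i\vartheta]$, where $D_i=\partial_i+iW_i$ on adjoint vectors. Since $D_iX=0$, these terms are
\begin{align}
\label{eq:noise}
(D_i\vartheta)^a&=2\sqrt{\alpha_0dY}\int_\by\big[\partial_iK^l\,(1-X)+iK^lW_i\big]^{ab}\nu^{l,b},\\
(D_i\sigma)^a&=-2\alpha_0dY\int_\by\big\{i\,\partial_i({\bm K}^2)\,\Tr[T^aX]+{\bm K}^2\,\Tr[T^aXW_i]\big\},\notag\\
-\tfrac i2[\vartheta,D_i\vartheta]^a&=2\alpha_0dY\int_\by{\bm K}^2\big\{\Tr[T^aXW_i]-N_cW_i^a\big\}.\notag
\end{align}
The terms with $\Tr[T^aXW_i]$ cancel and $\int_\by{\bm K}^2$ has no scale. The mean change of $W_i^a$ is therefore
\begin{align}
\label{eq:drift}
-2i\alpha_0\,dY\int_\by\partial_i({\bm K}^2)\,\Tr[T^aX].
\end{align}

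We compare this with our amplitudes. Eq.~\eqref{eq:Phi} gives $\hat\Phi^{il}(\bro;0)=\partial_iK^l-\frac12\delta^{il}\delta^{(n)}(\bro)$. The contact term gives a scaleless integral in the virtual amplitude and multiplies zero in the real one.

In Eq.~\eqref{eq:M1x} the two endpoints of the $\xi$ integral contribute equally. Each turns $V^{ijl}\hat\Phi^{jl}$ into $\ln(1/\delta)\,K^l\partial_iK^l$. The coefficient of $\ln(1/\delta)$ in $\cM^{(1)}$ is thus $\cM^{(0)}$ with $W_i^a$ replaced by the rate \eqref{eq:drift}.

At $z=1$, Eq.~\eqref{eq:R} gives the real matrix $R^{il}=iK^lW_i-\partial_iK^l(1-X^T)$. This is minus the transpose of the bracket in Eq.~\eqref{eq:noise}. The noise average of $(D_i\vartheta)^a(\bx')\,(D_i\vartheta)^a(\bx)$ is hence $4\alpha_0dY\int_\by\Tr[R^{il\dagger}(\bx',\by)R^{il}(\bx,\by)]$, whose Fourier transform is the residue of Eq.~\eqref{eq:Cr} at $\zb=0$.

The change of $\cG$ consists of the mean change of either factor $W$ and the square of the noise term. The coefficient of $\ln(1/\delta)$ in the cross section is therefore $d\cG/dY$, as used in Sec.~\ref{sec:impact}.

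\section{Comparison with single reggeized gluon exchange}
\label{app:dilute}

For the real corrections, Eq.~\eqref{eq:dilute} turns Eq.~\eqref{eq:Pq} into Eq.~(3.8) of \cite{CFIMP}. In the gluon channel the integrand of Eq.~\eqref{eq:Cr} becomes $2\alpha_0N_cH_{ggH}\,\cG(\bk)/\bk^2$. With $\bD=z\br-\zb\bp$, $m^2=\zb M_H^2$ and $D_q=\bq^2+m^2$,
\begin{align}
\label{eq:H}
H_{ggH}={}&\frac{2z}\zb\sum_{i,l}\Big[\zb\,\frac{V^{ijl}(z,\br)k^j}{\br^2}+\Phi^{il}(\bp;m^2)-\Phi^{il}(\bD;m^2)\Big]^2\notag\\
={}&\frac{2\bk^2}{\br^2}\Big[\frac z\zb+z\zb+2(1+\eps)\frac\zb z\frac{(\bk\cdot\br)^2}{\bk^2\br^2}\Big]\notag\\
&+\frac{2z}\zb\bigg\{2-\frac{2m^2}{D_p}-\frac{2m^2}{D_\Delta}+\frac{(1+\eps)m^4}2\Big(\frac1{D_p}+\frac1{D_\Delta}\Big)^2-2\,\frac{(\bp\cdot\bD)^2+\eps m^4}{D_pD_\Delta}\notag\\
&\hspace{1.2cm}+\Big[\frac{2z(\bp\cdot\br)(\bp\cdot\bk)+m^2(z+2\eps\zb/z)\,\bk\cdot\br}{\br^2D_p}-(\bp\to\bD)\Big]\bigg\}.
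\end{align}
This is the function $H_{ggH}$ of \cite{HKH}, including its $\eps$ dependence, apart from two misprints in the preprint version with which we compared.\footnote{There the terms $(\bp\cdot\br)(\bp\cdot\bk)$ and $(\bD\cdot\br)(\bD\cdot\bk)$ have the opposite sign, and $M_H^2/D_{p,\Delta}$ is multiplied by $z\zb^2$ instead of $z^2\zb$. The form \eqref{eq:H} is required for $H_{ggH}$ to tend to $2\bk^2/(\zb\br^2)$ at $z\to1$ and to vanish at $\bk=0$.}

For the virtual corrections, Eq.~\eqref{eq:dilute} sets $\bk_2=0$ in Eq.~\eqref{eq:M1}. Then $u_-=1$ and $u_+=M_T^2/\bp^2$. We quote ratios of one-loop to tree amplitudes in units of
\begin{align}
\frac{\alpha_0\,(\bp^2)^\eps}{(4\pi)^{1+\eps}}\frac{\Gamma(1-\eps)\Gamma^2(1+\eps)}{\Gamma(1+2\eps)} .
\end{align}
In these units our result is
\begin{align}
s_H=N_c\Big[-\frac2\eps\ln\frac1\delta+2\,\Li\Big(\frac{M_T^2}{\bp^2}+i0\Big)+\frac{\pi^2}3\Big].
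\end{align}
A one-loop vertex depends on how corrections are shared between projectile and target. The difference between two projectiles does not. We therefore also compute elastic quark scattering in our scheme.

The overlap of two $q\to qg$ wave functions whose relative momenta differ by $\bq$ is
\begin{align}
2\alpha_0\int\frac{d^n\bka}{(2\pi)^n}\frac{\bka\cdot(\bka-\bq)}{\bka^2(\bka-\bq)^2}=-\frac2\eps\Big(\frac{\bq^2}{\bp^2}\Big)^\eps
\end{align}
in the same units. Let $\xi$ be the momentum fraction of the gluon. If the gluon scatters, $|\bq|=\xib|\bp|$ and the color factor is $N_c/2$. If the quark scatters, $|\bq|=\xi|\bp|$ and the color factor is $-1/(2N_c)$. Taking $\delta\to0$ at $\eps>0$,
\begin{align}
s_q&=-\frac1\eps\int_\delta^1d\xi\,\frac{1+\xib^2+\eps\xi^2}{\xi}\Big[N_c\,\xib^{2\eps}-\frac{\xi^{2\eps}}{N_c}\Big]\notag\\
&=N_c\Big[-\frac2\eps\ln\frac1\delta+\frac3{2\eps}+\frac{2\pi^2}3-3\Big]+\frac1{N_c}\Big[\frac1{\eps^2}-\frac3{2\eps}+4\Big].
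\end{align}
The unrenormalized one-loop Higgs vertex \cite{Nefedov,CFIMP,DF} and the quark vertex, Eq.~(2.28) of \cite{DF}, are known. In our convention for $\eps$, in the above units and with the Regge scale set to $\bp^2$, they read
\begin{align}
v_H&=N_c\Big[-\frac1{\eps^2}-\frac{11}{6\eps}+2\,\Li\Big(\frac{M_T^2}{\bp^2}+i0\Big)+\frac{\pi^2}6+\frac{67}{18}\Big]+n_f\Big[\frac1{3\eps}-\frac59\Big],\notag\\
v_q&=N_c\Big[-\frac1{\eps^2}-\frac1{3\eps}+\frac{\pi^2}2+\frac{13}{18}\Big]+n_f\Big[\frac1{3\eps}-\frac59\Big]+\frac1{N_c}\Big[\frac1{\eps^2}-\frac3{2\eps}+4\Big].
\end{align}
Subtracting, we find
\begin{align}
s_H-s_q=N_c\Big[2\,\Li\Big(\frac{M_T^2}{\bp^2}+i0\Big)-\frac3{2\eps}+3-\frac{\pi^2}3\Big]-\frac1{N_c}\Big[\frac1{\eps^2}-\frac3{2\eps}+4\Big]=v_H-v_q .
\end{align}
The dilute limit of Eq.~\eqref{eq:M1} thus reproduces the known vertex, including its imaginary part and all constants.

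\begin{thebibliography}{99}
\bibitem{CCH} S.~Catani, M.~Ciafaloni, F.~Hautmann, Nucl. Phys. B \textbf{366}, 135 (1991); J.C.~Collins, R.K.~Ellis, Nucl. Phys. B \textbf{360}, 3 (1991).
\bibitem{DHJ} A.~Dumitru, A.~Hayashigaki, J.~Jalilian-Marian, Nucl. Phys. A \textbf{765}, 464 (2006).
\bibitem{BFKL} E.A.~Kuraev, L.N.~Lipatov, V.S.~Fadin, Sov. Phys. JETP \textbf{45}, 199 (1977); I.I.~Balitsky, L.N.~Lipatov, Sov. J. Nucl. Phys. \textbf{28}, 822 (1978).
\bibitem{Balitsky} I.~Balitsky, Nucl. Phys. B \textbf{463}, 99 (1996).
\bibitem{JIMWLK} J.~Jalilian-Marian, A.~Kovner, A.~Leonidov, H.~Weigert, Phys. Rev. D \textbf{59}, 014014 (1998); E.~Iancu, A.~Leonidov, L.~McLerran, Nucl. Phys. A \textbf{692}, 583 (2001).
\bibitem{HKH} M.~Hentschinski, K.~Kutak, A.~van~Hameren, Eur. Phys. J. C \textbf{81}, 112 (2021), erratum \textbf{81}, 262 (2021), arXiv:2011.03193.
\bibitem{Nefedov} M.A.~Nefedov, Nucl. Phys. B \textbf{946}, 114715 (2019), arXiv:1902.11030.
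\bibitem{CFIMP} F.G.~Celiberto, M.~Fucilla, D.Yu.~Ivanov, M.M.A.~Mohammed, A.~Papa, JHEP \textbf{08}, 092 (2022), arXiv:2205.02681.
\bibitem{FNP} M.~Fucilla, M.A.~Nefedov, A.~Papa, arXiv:2401.17843.
\bibitem{CDFGP} F.G.~Celiberto, L.~Delle~Rose, M.~Fucilla, G.~Gatto, A.~Papa, JHEP \textbf{12}, 061 (2024), arXiv:2409.20354.
\bibitem{DF} V.~Del~Duca, G.~Falcioni, JHEP \textbf{07}, 018 (2025), arXiv:2504.06184.
\bibitem{SZ} A.~Sch\"afer, J.~Zhou, Phys. Rev. D \textbf{85}, 114004 (2012), arXiv:1203.1534.
\bibitem{MXY1} A.H.~Mueller, B.-W.~Xiao, F.~Yuan, Phys. Rev. Lett. \textbf{110}, 082301 (2013), arXiv:1210.5792.
\bibitem{MXY2} A.H.~Mueller, B.-W.~Xiao, F.~Yuan, Phys. Rev. D \textbf{88}, 114010 (2013), arXiv:1308.2993.
\bibitem{XY} B.-W.~Xiao, F.~Yuan, arXiv:1806.03522.
\bibitem{BT} I.~Balitsky, A.~Tarasov, arXiv:1505.02151.
\bibitem{CS} P.~Caucal, F.~Salazar, arXiv:2610.26004.
\bibitem{CXY} G.A.~Chirilli, B.-W.~Xiao, F.~Yuan, Phys. Rev. Lett. \textbf{108}, 122301 (2012).
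\bibitem{Dawson} S.~Dawson, Nucl. Phys. B \textbf{359}, 283 (1991); A.~Djouadi, M.~Spira, P.M.~Zerwas, Phys. Lett. B \textbf{264}, 440 (1991).
\bibitem{BKS} J.D.~Bjorken, J.B.~Kogut, D.E.~Soper, Phys. Rev. D \textbf{3}, 1382 (1971).
\bibitem{DMMX} F.~Dominguez, A.H.~Mueller, S.~Munier, B.-W.~Xiao, Phys. Lett. B \textbf{705}, 106 (2011).
\bibitem{MV} L.~McLerran, R.~Venugopalan, Phys. Rev. D \textbf{49}, 2233 (1994).
\bibitem{DMXY} F.~Dominguez, C.~Marquet, B.-W.~Xiao, F.~Yuan, Phys. Rev. D \textbf{83}, 105005 (2011).
\bibitem{dijet} P.~Taels, T.~Altinoluk, G.~Beuf, C.~Marquet, arXiv:2204.11650; P.~Caucal, F.~Salazar, B.~Schenke, R.~Venugopalan, arXiv:2208.13872.
\bibitem{Langevin} J.-P.~Blaizot, E.~Iancu, H.~Weigert, Nucl. Phys. A \textbf{713}, 441 (2003); T.~Lappi, H.~M\"antysaari, Eur. Phys. J. C \textbf{73}, 2307 (2013).
\end{thebibliography}

\end{document}
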